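\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{\bf Diophantine approximation with restricted denominators and multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauke-Treuer and Munsch proved that $\liminf n(\log\log n)^2\lVert a_n\alpha\rVert=0$ for every increasing integer sequence $(a_n)_n$ and almost every $\alpha$. We give a short elementary proof, in which $(\log\log n)^2$ is replaced by the larger factor $\exp(\frac13\sqrt{\log\log n})$. The key step is a lower bound for the number of entries in a multiplication table with an arbitrary set of rows. No GCD sums are used, and even the Koukoulopoulos--Maynard theorem can be avoided. We also give brief proofs of their asymptotic and uniform results for sequences that need not be increasing.
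\end{abstract}

\section{Introduction and statement of results}

\subsection{Approximation along a sequence}

Let $\A=(a_n)_{n\in\N}$ be a sequence of distinct positive integers. We write $\lVert\cdot\rVert$ for the distance to the nearest integer and $\lambda$ for Lebesgue measure. For $\psi:\N\to[0,\infty)$, put
\[
W(\psi,\A):=\{\alpha\in[0,1):\lVert a_n\alpha\rVert\le\psi(n)\text{ for infinitely many }n\}.
\]
When $a_n=n$ and $\psi$ is non-increasing, Khintchine's theorem says that this set has full measure exactly when $\sum\psi(n)$ diverges. For general $\A$, divergence is not enough \cite{DS41}, even if $\A$ is increasing \cite{CHPR}. Hauke-Treuer and Munsch \cite{HM} recently studied which rates $\psi$ work for all sequences. The purpose of this paper is to simplify their proofs.

Throughout, $\log x$ means $\max\{1,\ln x\}$, the letter $p$ denotes a prime, and implied constants are absolute unless indicated otherwise. We set
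\[
\LL(n):=\exp\Big(\tfrac13\sqrt{\log\log n}\Big).
\]

\subsection{Asymptotic approximation}

Since $\LL(n)$ grows faster than every power of $\log\log n$, our first theorem contains the main result of \cite{HM} on asymptotic approximation, \cite[Theorem 2]{HM}.

\begin{thm}\label{thm:main}
Let $\A$ be a strictly increasing sequence of positive integers. Then for almost every $\alpha$,
\[
\liminf_{n\to\infty}\, n\,\LL(n)\,\lVert a_n\alpha\rVert=0,
\qquad\text{and in particular}\qquad
\liminf_{n\to\infty}\, n(\log\log n)^2\lVert a_n\alpha\rVert=0 .
\]
\end{thm}

There is also a criterion for general approximation functions.

\begin{thm}\label{thm:general}
Let $\A$ be strictly increasing and let $\psi:\N\to[0,1/2)$ be non-increasing. If
\[
\sum_{n=1}^\infty\frac{\psi(n)\LL(n)}{\log n}=\infty,
\]
then $\lambda(W(\psi,\A))=1$.
\end{thm}

Theorems 7 and 8 of \cite{HM} together give this with $\log\log n$ in place of $\LL(n)$. Like them, Theorem \ref{thm:general} uses the Koukoulopoulos--Maynard theorem \cite{KM}. It implies Theorem \ref{thm:main} at once. We also show how to reach Theorem \ref{thm:main} without \cite{KM}, from nothing deeper than the estimates of Chebyshev and Mertens and the ergodicity of the doubling map.

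If $\A$ is not required to increase, the best rate is $1/n$. The following is \cite[Theorem 1]{HM}, whose first half is traced there to Aistleitner, El-Baz and Munsch \cite{AEM}.

\begin{thm}\label{thm:arbitrary}
For any sequence of distinct integers, $\liminf n\lVert a_n\alpha\rVert=0$ for almost every $\alpha$. On the other hand, given $f:\N\to[0,\infty)$ tending to infinity, there are distinct positive integers $a_n$ such that $\liminf f(n)n\lVert a_n\alpha\rVert>0$ for almost every $\alpha$.
\end{thm}

\subsection{Uniform approximation}

The same count of fractions gives a brief proof of \cite[Theorem 4]{HM}. As in \cite{HM}, it relies on the variance estimate of Koukoulopoulos, Maynard and Yang \cite{KMY}.

\begin{thm}\label{thm:uniform}
Let $\A$ be a sequence of distinct positive integers and let $\eps>0$. For almost every $\alpha$ and all $N\ge N_0(\alpha)$,
\[
\min_{n\le N}\lVert a_n\alpha\rVert\le\frac{(\log N)^{2+\eps}}{N}.
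\]
\end{thm}

\subsection{Earlier bounds and multiplication tables}

The difficulty in all these statements is that one rational number can be written with many of the denominators $a_n$. Such coincidences are traditionally controlled by the GCD sums $\sum\gcd(a_m,a_n)/\sqrt{a_ma_n}$; see \cite{DH,ABS,BS}. In \cite{HM} it is shown that the normalized sums are bounded on sets of sufficiently rough numbers. That proof combines extremal results from \cite{ABS,BS}, a general upper bound for GCD sums, the Vinogradov--Korobov prime number theorem and a sieve. The bound is then transferred to the approximation problem through partially reduced fractions and a comparison between different blocks of indices.

We bypass these steps, and do not reprove the results of \cite{HM} on GCD sums. Instead we count the distinct fractions directly. Write $[y]=\{1,\dots,y\}$ and $B\cdot C=\{bc:b\in B,\ c\in C\}$.

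\begin{thm}\label{thm:table}
Every set $B$ of $N\ge1$ positive integers satisfies
\[
\liminf_{y\to\infty}\frac{|B\cdot[y]|}{y}\gg\frac{N\LL(N)}{\log N}.
\]
\end{thm}

The left-hand side turns out to be a sum that goes back to Cassels \cite{Cassels}, who considered the proportion of fractions $j/a_n$ that cannot be written with an earlier denominator. These proportions also drive the counterexamples in \cite{CHPR}. A lower bound of order $N/\log N$ is easy, and Beker \cite[Proposition 5.1]{Beker} gives one with an explicit constant for what appears to be the same sum. It is the additional factor that is needed for Theorem \ref{thm:main}.

\subsection*{Organization of the paper}

Section \ref{sec:strategy} explains the argument and the origin of its ingredients. Theorem \ref{thm:table} is proved in Section \ref{sec:table}, and Theorems \ref{thm:main} and \ref{thm:general} are deduced in Sections \ref{sec:prereq} and \ref{sec:deduce}. The main proof is complete at that point. The remaining parts are independent of each other: Section \ref{sec:elementary} removes the use of \cite{KM} from Theorem \ref{thm:main}, Section \ref{sec:arbitrary} proves Theorem \ref{thm:arbitrary}, and Section \ref{sec:uniform} proves Theorem \ref{thm:uniform}.

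\section{The general strategy}\label{sec:strategy}

\subsection{Ideas for the approximation results}

As in \cite{HM}, we bound Catlin's series from below. For increasing $\A$ and non-increasing $\psi$, this series is linear in $\psi$, so it suffices to treat the indicator function of $[N]$. The series then measures the number of distinct fractions $j/a_n$ with $n\le N$ and $j\le y$. After clearing denominators, this number is $|B\cdot[y]|$.

To avoid \cite{KM}, we place intervals only around fractions that have not occurred earlier. These sets satisfy an overlap estimate of Pollington--Vaughan type \cite{PV}. Its loss is absorbed by giving the $k$-th block of indices total mass $1/k$, an idea from Aistleitner's slow divergence theorem \cite{Ais}.

\subsection{Ideas for the multiplication table}

We first compress $B$, so that any prime factor of an element can be replaced by any smaller integer. Compressions are a standard tool for sumsets \cite{BL,GT}. Here they play the part that divisor-closed and complete sets play for GCD sums in \cite{Gal,BS,HM}. In particular, property (ii) below is the analogue of \cite[Lemma 3.4]{HM}.

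After compression, all prime factors are at most $N$. The products $bk$ with $k$ free of primes up to $N$ are then distinct, which gives the bound $N/\log N$. To gain more, we use products $buk$, where $u$ consists of a few large primes below $N$. A coincidence $bu=b'u'$ costs little if $u$ and $u'$ have very different sizes. If they have the same size, then some divisor of $u$ is close to a divisor of $b$ made of large primes. This is rare, because $b$ has few large prime factors.

\section{Proof of the multiplication table bound}\label{sec:table}

\subsection{Prerequisites}

Call a finite set $B\subseteq\N$ \emph{compressed} if $sb/p\in B$ whenever $b\in B$, $p\mid b$ and $s$ is an integer with $1\le s<p$.

\begin{lem}\label{lem:compress}
For every finite $B\subseteq\N$ there is a compressed set $B^*$ with $|B^*|=|B|$ and $|B^*\cdot[y]|\le|B\cdot[y]|$ for all $y\in\N$.
\end{lem}

\begin{proof}
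Suppose that the defining condition fails for some $p$ and $s$, and put $\theta=p/s>1$. Every positive integer is uniquely of the form $x\theta^k$ with $k\ge0$, $x\in\N$ and $p\nmid x$. Such a number is an integer exactly when $s^k\mid x$. For $C\subseteq\N$ write $C_x=\{k\ge0:x\theta^k\in C\}$, and define
\[
B':=\{x\theta^k:\ p\nmid x,\ 0\le k<|B_x|\}\subseteq\N .
\]
Then $|B'|=|B|$, and the sum of the elements of $B'$ is smaller than that of $B$.

Let $Y=[y]$. Each $Y_x$ is an initial segment of $\{0,1,2,\dots\}$, and for $p\nmid z$ we have
\[
(B\cdot Y)_z=\bigcup_{xx'=z}(B_x+Y_{x'}),\qquad (B'\cdot Y)_z=\bigcup_{xx'=z}(B'_x+Y_{x'}).
\]
The second union consists of initial segments, so it equals its largest member. If $B_x$ and $Y_{x'}$ are non-empty, then
\[
|B'_x+Y_{x'}|=|B_x|+|Y_{x'}|-1\le|B_x+Y_{x'}|.
\]
Hence $|(B'\cdot Y)_z|\le|(B\cdot Y)_z|$, and summing over $z$ gives $|B'\cdot Y|\le|B\cdot Y|$. We repeat this step as long as possible. The process stops because the sum of the elements decreases.
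\end{proof}

\subsection{Proof of Theorem \ref{thm:table}}

Since $|B\cdot[y]|\ge y$, we may assume that $N$ is large. By Lemma \ref{lem:compress} we may assume that $B$ is compressed. Put
\[
r=\Big\lfloor\tfrac13\sqrt{\log\log N}\Big\rfloor,\qquad K=16^r,\qquad T=N^{1/K},\qquad \sigma=\sum_{T<p\le N}\frac1p .
\]
As $e<\log 16<3$, Mertens' theorem gives
\begin{equation}\label{eq:param}
K^r\le(\log N)^{1/3},\qquad \log T\ge(\log N)^{2/3},\qquad \sigma=\log K+o(1)\ge er.
\end{equation}
Every $b\in B$ has the following two properties.
\begin{enumerate}
\item[(i)] \emph{All prime factors of $b$ are at most $N$.} Indeed, if $p\mid b$, then $B$ contains the $p$ numbers $sb/p$ with $1\le s\le p$.
\item[(ii)] \emph{Fewer than $2K$ prime factors of $b$ exceed $T$.} Otherwise we could replace $2K$ of them by any $2K$ distinct primes up to $T$. This would give $\binom{\pi(T)}{2K}\ge(\pi(T)/2K)^{2K}>T^K=N$ elements of $B$.
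\end{enumerate}

Let $U$ be the set of products of exactly $r$ primes from $(T,N]$, repetitions allowed. Call $(b,u)\in B\times U$ \emph{bad} if $bu=b'u'$ for some other pair $(b',u')\in B\times U$ with $1/2<u'/u<2$, and \emph{good} otherwise. We claim that for every $b\in B$,
\begin{equation}\label{eq:good}
\sum_{u:\ (b,u)\text{ good}}\frac1u\gg\LL(N).
\end{equation}

Suppose that $(b,u)$ is bad, and write $u/u'=v/d$ in lowest terms. Then $v\mid u$, $v>1$ and $d/2<v<2d$. Moreover, $d$ divides $b$ and is a product of at most $r$ primes exceeding $T$. By (ii), $d$ lies in a set of at most $(2K)^r$ numbers that depends only on $b$.

Now choose $p_1,\dots,p_r$ independently from the primes in $(T,N]$, taking $p$ with probability $1/(\sigma p)$, and let $u=p_1\cdots p_r$. Fix $d$ and a non-empty set $I\subseteq[r]$. Once all but one of the primes $p_i$, $i\in I$, are chosen, the condition $d/2<\prod_{i\in I}p_i<2d$ confines the last one to an interval $(t,4t)$. By Mertens' theorem this has probability $O(1/\log T)$. Summing over $d$ and $I$ and using \eqref{eq:param}, we obtain
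\[
\PP\big((b,u)\text{ is bad}\big)\ll\frac{(2K)^r2^r}{\log T}\le\frac{4^r}{(\log N)^{1/3}}=o(1).
\]
Each $u\in U$ is drawn with probability at most $r!/(\sigma^ru)$. So the sum in \eqref{eq:good} is at least $\sigma^r/(2\,r!)\ge e^r/2$, which proves the claim.

For $x\in B\cdot U$, let $u(x)$ be the least $u\in U$ with $x/u\in B$. Among the good pairs with $bu=x$, the values of $u$ are at least $u(x)$, and any two differ by a factor of at least $2$. Their reciprocals therefore sum to at most $2/u(x)$, and \eqref{eq:good} yields
\[
\sum_{x\in B\cdot U}\frac1{u(x)}\gg N\LL(N).
\]
Finally, consider the numbers $xk$, where $x\in B\cdot U$, $1\le k\le y/u(x)$, and $k$ has no prime factor up to $N$. They lie in $B\cdot[y]$, and they are distinct by (i). Hence
\[
\liminf_{y\to\infty}\frac{|B\cdot[y]|}{y}\ge\prod_{p\le N}\Big(1-\frac1p\Big)\sum_{x\in B\cdot U}\frac1{u(x)}\gg\frac{N\LL(N)}{\log N}.\tag*{$\square$}
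\]

\section{Proofs of the asymptotic results}

\subsection{Prerequisites}\label{sec:prereq}

Let $\A$ be a sequence of distinct positive integers and let $\psi\ge0$ be bounded. With $\varphi$ denoting Euler's function and $\sup\emptyset=0$, define
\[
\rho_\psi(d):=\sup_{n:\ d\mid a_n}\frac{\psi(n)}{a_n},\qquad \Sigma(\psi):=\sum_{d=1}^\infty\varphi(d)\rho_\psi(d).
\]
Catlin's conjecture, proved by Koukoulopoulos and Maynard \cite[Theorem 2]{KM}, gives
\begin{equation}\label{eq:catlin}
\Sigma(\psi)=\infty\quad\Longrightarrow\quad\lambda(W(\psi,\A))=1.
\end{equation}
If $\psi$ has finite support, then $\Sigma(\psi)$ counts distinct rational numbers:
\begin{equation}\label{eq:count}
\Sigma(\psi)=\lim_{y\to\infty}\frac1y\,\Big|\Big\{\frac j{a_n}:\ j,n\in\N,\ j\le\psi(n)y\Big\}\Big|.
\end{equation}
Indeed, a reduced fraction $c/d>0$ belongs to this set exactly when $c/d\le\rho_\psi(d)y$. There are $\varphi(d)\rho_\psi(d)y+O(d)$ such $c$, and only finitely many $d$ occur.

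For strictly increasing $\A$, let $D_n$ be the set of divisors of $a_n$ that divide no earlier term, and put
\[
\delta_n:=\frac1{a_n}\sum_{d\in D_n}\varphi(d).
\]
This is the proportion of fractions $j/a_n$ that cannot be written with an earlier denominator.

\begin{lem}\label{lem:series}
If $\A$ is strictly increasing and $\psi\ge0$ is non-increasing, then
\[
\Sigma(\psi)=\sum_{n=1}^\infty\psi(n)\delta_n\gg\sum_{n=1}^\infty\frac{\psi(n)\LL(n)}{\log n}.
\]
\end{lem}

\begin{proof}
Since $\psi(n)/a_n$ is non-increasing, we have $\rho_\psi(d)=\psi(n)/a_n$ for $d\in D_n$. This gives the equality. Apply it and \eqref{eq:count} to the indicator function of $[N]$. With $B=\{a_1\cdots a_N/a_n:n\le N\}$, Theorem \ref{thm:table} shows that for every $N\ge1$,
\[
\sum_{n\le N}\delta_n=\lim_{y\to\infty}\frac{|B\cdot[y]|}{y}\gg\frac{N\LL(N)}{\log N}\gg\sum_{n\le N}\frac{\LL(n)}{\log n}.
\]
The inequality follows by partial summation.
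\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:deduce}

Theorem \ref{thm:general} follows from Lemma \ref{lem:series} and \eqref{eq:catlin}. For $0<\eps<1/2$ it applies to
\begin{equation}\label{eq:psi}
\psi(n)=\frac{\eps}{n\LL(n)},
\end{equation}
because $\sum1/(n\log n)$ diverges. Letting $\eps\to0$ along a sequence proves Theorem \ref{thm:main}.\qed

\subsection{Theorem \ref{thm:main} without the Koukoulopoulos--Maynard theorem}\label{sec:elementary}

Let $\A$ be strictly increasing and let $\psi$ be given by \eqref{eq:psi}. Let $J_n$ be the set of integers $j$ for which the reduced denominator of $j/a_n$ lies in $D_n$, and put
\[
E_n:=\{\alpha\in[0,1):|a_n\alpha-j|\le\psi(n)\text{ for some }j\in J_n\}.
\]
Then $\lambda(E_n)=2\psi(n)\delta_n$. Membership in $J_n$ depends only on $\gcd(j,a_n)$, and it is preserved when this gcd is replaced by one of its divisors.

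The next lemma adapts the overlap estimate of \cite{PV} to these sets. As in \cite{KMY}, Legendre's sieve is enough for the last step.

\begin{lem}\label{lem:overlap}
Let $m<n$ and write $a_n/a_m=q/s$ in lowest terms, so that $s<q$. Then
\[
\lambda(E_m\cap E_n)\ll\lambda(E_m)\lambda(E_n)\log\log q.
\]
If $q\ge\psi(m)^{-2}$, the factor $\log\log q$ can be omitted.
\end{lem}

\begin{proof}
For $h\ne0$, the solutions of $qi-sj=h$ are $(i,j)=(i_0+st,\,j_0+qt)$ with $t\in\mathbb Z$. Choose $t$ uniformly at random modulo $M=a_ma_n$, and put
\[
\nu(h)=\PP(i\in J_m,\ j\in J_n),\qquad F(h)=\PP(i\in J_m),\qquad G(h)=\PP(j\in J_n).
\]
We have $i/a_m-j/a_n=h/(qa_m)$, and $D_m\cap D_n=\emptyset$. So an interval of $E_m$ can meet an interval of $E_n$ only if $0<|h|\le H:=2\psi(m)q$. Modulo $1$, each $h$ accounts for $\nu(h)a_n/q$ pairs of intervals, and each pair overlaps in length at most $2\psi(n)/a_n$. Since $\nu(-h)=\nu(h)$, it follows that
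\begin{equation}\label{eq:overlap}
\lambda(E_m\cap E_n)\le\frac{8\psi(m)\psi(n)}{H}\sum_{1\le h\le H}\nu(h).
\end{equation}

For $p\mid M$, let $X_p$ and $Y_p$ be the exponents of $p$ in $\gcd(i,M)$ and $\gcd(j,M)$. The pairs $(X_p,Y_p)$ are independent by the Chinese remainder theorem. One prime at a time, replace $(X_p,Y_p)$ by a pair with the same marginals but independent components. When all other coordinates are fixed, the events $i\in J_m$ and $j\in J_n$ take the form $X_p<a$ and $Y_p<b$. We may assume $a,b\ge1$, as otherwise their joint probability is zero both before and after the replacement. Let $x$ and $x'$ be the probabilities that the two events fail.
\begin{itemize}
\item If $p\nmid h$, then $p$ cannot divide both $i$ and $j$. So the joint probability is $1-x-x'\le(1-x)(1-x')$.
\item If $p\mid h$, we use that at least one of $i,j$ is uniform modulo $p$, so that $\min\{x,x'\}\le1/p$. The joint probability is at most $1-\max\{x,x'\}\le\frac p{p-1}(1-x)(1-x')$.
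\end{itemize}
Consequently, for $h\ge1$,
\begin{equation}\label{eq:decouple}
\nu(h)\le\frac h{\varphi(h)}F(h)G(h)\ll F(h)G(h)\sum_{d\mid h}\frac1d.
\end{equation}

Let $v_p$ denote the $p$-adic valuation. If $v_p(h)<v_p(s)$, then $X_p=v_p(h)$. Otherwise $i$ is a uniformly random multiple of $p^{v_p(s)}$ modulo $p^{v_p(M)}$. Thus $F(h)$ depends only on $\gcd(h,s)$, and $F(dh)\le F(h)$ for all $d\in\N$. As $h$ runs through the residues modulo $s$, so does $i_0$. Hence $F$ has mean value $\delta_m$, and so $F(1)\le\delta_ms/\varphi(s)$. The same holds for $G$, with $q$ and $\delta_n$ in place of $s$ and $\delta_m$.

Since $q$ and $s$ are coprime, $f:=FG$ is a function of $\gcd(h,qs)$ with mean value $\delta_m\delta_n$, and
\[
f(dh)\le f(h)\le f(1)\ll\delta_m\delta_n\log\log q.
\]
By \eqref{eq:decouple},
\begin{equation}\label{eq:sumh}
\sum_{1\le h\le H}\nu(h)\ll\sum_{d\le H}\frac1d\sum_{1\le h\le H/d}f(h).
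\end{equation}
This is $O(Hf(1))$, which together with \eqref{eq:overlap} proves the first assertion.

By M\"obius inversion, $f(h)=\sum_{\ell\mid\gcd(h,qs)}c_\ell$ with $|c_\ell|\le\tau(qs)f(1)$, where $\tau$ is the divisor function. Therefore
\[
\sum_{1\le h\le X}f(h)=\delta_m\delta_nX+O\big(\tau(qs)^2f(1)\big)\ll\delta_m\delta_n(X+q^{1/4}).
\]
So \eqref{eq:sumh} is $O(\delta_m\delta_n(H+q^{1/4}\log H))$. If $q\ge\psi(m)^{-2}$, then $H\ge\sqrt q$, and the second assertion follows.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{thm:main}]
Let $N_k=2^{2^k}$, $\Delta_k=(N_k,N_{k+1}]$ and $M_k=\sum_{n\in\Delta_k}\lambda(E_n)$. Apply Lemma \ref{lem:series} to the function that equals $\min\{\psi(n),\psi(N_k)\}$ for $n\le N_{k+1}$ and vanishes afterwards. This gives
\[
N_k\psi(N_k)+M_k\gg\sum_{n\in\Delta_k}\frac{\eps}{n\log n}\gg\eps.
\]
Since $N_k\psi(N_k)\to0$, we have $M_k\ge1/k$ for all large $k$.

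Take $k_0$ large, and choose $k_1$ so that $S:=\sum_{k_0\le k\le k_1}1/k\ge1$. For $n\in\Delta_k$ with $k_0\le k\le k_1$ put $\gamma_n=1/(kM_k)\le1$, and put $\gamma_n=0$ for all other $n$. Let
\[
Z=\sum_n\gamma_n\mathbf 1_{E_n},\qquad w_n=\gamma_n\lambda(E_n).
\]
Then $w_n\le1/n$, $\sum_{n\in\Delta_k}w_n\le1/k$ and $\int_0^1Z=\sum_nw_n=S$.

Expand $\int_0^1Z^2$. The diagonal contributes at most $S$. By Lemma \ref{lem:overlap}, the pairs $m<n$ with $q\ge\psi(m)^{-2}$ contribute $O(S^2)$. For the remaining pairs, fix $m\in\Delta_k$. Then $s<q\le m^3$, so $\log\log q\ll k$. As in the Erd\H{o}s--Vaaler argument \cite{Vaaler}, there are few such pairs: $q/s$ determines $n$, so at most $m^6$ indices $n$ occur. Those with $n\le m^8$ lie in $\Delta_k\cup\dots\cup\Delta_{k+3}$, and the others have $w_n\le m^{-8}$. Their total weight is at most $4/k+m^{-2}\ll1/k$. By Lemma \ref{lem:overlap}, the remaining pairs thus contribute $O(\sum_mw_m)=O(S)$.

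We have shown that $\int_0^1Z^2\ll S^2$. By Cauchy--Schwarz, $\lambda(\bigcup_{n>N_{k_0}}E_n)\ge c$ for an absolute constant $c>0$. Letting first $k_0\to\infty$ and then $\eps\to0$, we find that
\[
\{\alpha\in[0,1):\liminf n\LL(n)\lVert a_n\alpha\rVert=0\}
\]
has measure at least $c$. The ergodic map $\alpha\mapsto2\alpha \bmod 1$ sends this set into itself, so the set has full measure.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arbitrary}}\label{sec:arbitrary}

For the first part we may assume that the $a_n$ are positive, since the $k$-th distinct non-zero value of $|a_n|$ appears at an index $n\le2k$. Let $\psi(n)=\eps/n$, and let $\psi_N$ be its restriction to $N<n\le N^2$. For every pair of indices in this range, choose a prime at which the two terms have different valuations. This gives a set $P$ of at most $N^4$ primes. The fractions $j/a_n$ with $N<n\le N^2$ and $j\ge1$ free of primes in $P$ are all distinct. So by \eqref{eq:count} and Mertens' theorem, for $N\ge2$,
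\[
\Sigma(\psi_N)\ge\prod_{p\in P}\Big(1-\frac1p\Big)\sum_{N<n\le N^2}\frac\eps n\gg\eps.
\]
If $\Sigma(\psi)$ were finite, then $\rho_{\psi_N}\le\min\{\rho_\psi,\eps/N\}$ and dominated convergence would give $\Sigma(\psi_N)\to0$. Hence $\Sigma(\psi)=\infty$. We apply \eqref{eq:catlin} and let $\eps\to0$.

For the second part we condense the construction in \cite{HM}, which builds on \cite{DS41}. Choose $1=N_0<N_1<\cdots$ such that $f(n)\ge2^k$ whenever $k\ge1$ and $n\ge N_k$. For $k\ge0$ and $0\le s<N_k$, choose pairwise distinct primes $p_{k,s}>N_{k+1}$, and put $c_{k,s}=p_{k,s}\cdot N_{k+1}!$. For $N_k\le n<N_{k+1}$, write $n=dN_k+s$ with $0\le s<N_k$, and set $a_n=c_{k,s}/d$. These integers are distinct, because the largest prime factor of $a_n$ determines $k$ and $s$.

The set on which $N_k\lVert c_{k,s}\alpha\rVert<2^{-k}$ for some $s$ has measure at most $2^{1-k}$. By the Borel--Cantelli lemma, for almost every $\alpha$ and all large $n$,
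\[
f(n)\,n\lVert a_n\alpha\rVert\ge2^kN_k\,d\lVert a_n\alpha\rVert\ge2^kN_k\lVert c_{k,s}\alpha\rVert\ge1.\tag*{$\square$}
\]

\section{Proof of the uniform result}\label{sec:uniform}

We use the following form of \cite[Theorem 2]{KMY}. Let $\theta:\N\to[0,1/2]$ have finite support, and let $\Psi=2\sum_d\varphi(d)\theta(d)/d$. Let $\mathcal N(\alpha)$ be the number of reduced fractions $c/d$ with $|\alpha-c/d|<\theta(d)/d$. If $\Psi\ge1$, then for every $\gamma>0$,
\begin{equation}\label{eq:KMY}
\int_0^1(\mathcal N(\alpha)-\Psi)^2\,\mathrm d\alpha\ll_\gamma\Psi^{1+\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The dyadic scheme is that of \cite{HM}. For large $k$ let $\eta=k^{2+\eps/2}2^{-k}\le1/2$. Let $\psi(n)=\eta$ for $n\le2^k$ and $\psi(n)=0$ otherwise. Put $\theta(d)=d\rho_\psi(d)\le\eta$. By \eqref{eq:count} and Theorem \ref{thm:table} with $B=\{a_1\cdots a_{2^k}/a_n:n\le2^k\}$,
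\[
\Psi=2\Sigma(\psi)\gg\frac{\eta\,2^k}{k}=k^{1+\eps/2}.
\]
By \eqref{eq:KMY}, the set where $\mathcal N(\alpha)=0$ has measure $O_\gamma(k^{-(1+\eps/2)(1-\gamma)})$. This is summable in $k$ if $\gamma$ is small enough. So for almost every $\alpha$ and all large $k$ we have $\mathcal N(\alpha)>0$, and hence $\lVert a_n\alpha\rVert<\eta$ for some $n\le2^k$. It remains to note that $\eta\le(\log N)^{2+\eps}/N$ for $2^k\le N<2^{k+1}$ and $k$ large.
\end{proof}

\end{document}
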